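\documentclass[prl,aps,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{{\rm d}}
\newcommand{\Ic}{{\cal I}_c}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Ehrenfest relations for an aging glass: what the second law allows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which jumps of the specific heat and the expansivity can
occur at a sharp dynamical glass transition. In units of their
short-time values they lie in an ellipse, fixed by the linear
Prigogine-Defay ratio. No order parameters or effective temperatures are
assumed, and the glass may continue to age. It follows that the ratio
formed from cooling curves and the short-time compressibility is at
least unity.

Cooling on exponential time scales is solved for a class of trap models
with a one-level tree in phase space. They realize the whole ellipse,
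with any slope of the transition line, so these quantities obey no
further general relation. Nieuwenhuizen's modified Ehrenfest relation is
derived from the dynamics in one regime and shown to fail in another.
\end{abstract}
\maketitle

A supercooled liquid becomes a glass when its relaxation time overtakes
the time scale of the experiment. Enthalpy and volume stay continuous,
while their slopes change in a narrow range of temperatures. At an
equilibrium transition of second order the jumps
$\Delta A=A_{\rm liquid}-A_{\rm glass}$ would obey the Ehrenfest
relations
\begin{equation}\label{ehr}
\Delta\alpha=\Delta\kappa\frac{\dd p}{\dd T},\qquad
\frac{\Delta C_p}{T}=V\Delta\alpha\frac{\dd p}{\dd T},
\end{equation}
where $\dd/\dd T$ is taken along the transition line. The
Prigogine-Defay ratio $\Delta C_p\Delta\kappa/TV(\Delta\alpha)^2$ would
then be unity. Measured values are mostly larger, and exceed 20 in
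liquids of low fragility~\cite{Loidl}.

Nieuwenhuizen~\cite{N97} stressed that the first relation is an identity
when $\kappa$ is read from cooling curves at neighboring pressures. From
a quasi-static treatment of mean-field models he replaced the second one
by
\begin{equation}\label{N}
\frac{\Delta C_p}{T}=V\Delta\alpha\frac{\dd p}{\dd T}
+\Big(1-\frac{\partial T_e}{\partial T}\Big)\frac{\dd\Ic}{\dd T},
\end{equation}
with $\Ic$ the configurational entropy and $T_e$ an effective
temperature. He expected this to hold whenever $\Ic$ is extensive. Later
he confirmed it in a solvable model with parallel Monte Carlo dynamics,
but described its class of validity as unknown and remarked that other
systems might need an effective pressure~\cite{N00}.

That the Prigogine-Defay ratio is at least unity is known when a set of
order parameters freezes completely~\cite{DJ}, and for the linear
response of the equilibrium liquid, where it follows from stability or
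from positive dissipation~\cite{linear,Ellegaard}. Neither case covers a
glass that goes on relaxing while it is cooled. For that situation the
inequality has been called irrelevant~\cite{Baur}, or a product of
equilibrium assumptions~\cite{N00}. Non-equilibrium expressions for the
ratio have been obtained in theories with internal
variables~\cite{SG,Garden,Gujrati}.

Here we give a condition on the jumps that is both necessary and
sufficient. Necessity follows from the second law, for any organization
of phase space. For sufficiency we solve the cooling dynamics of a class
of landscapes. The solution also shows when eq.~(\ref{N}) holds in this
class and what takes its place otherwise.

We begin by specifying the measurements. We set $k_B=1$ and take
extensive quantities per particle. A sample starts in equilibrium and is
cooled at pressure $p_1$, by any schedule. With $H=U+p_1V$ and
$\beta=1/T$, let
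\begin{equation}
X=(H,V),\qquad \lambda=\big(\beta,\ \beta(p-p_1)\big),
\end{equation}
so that the Gibbs weight at $(T,p)$ is $\exp(-N\lambda\cdot X)$. The lag
$\delta X$ is the value of $X$ in the sample minus its value in the
equilibrium liquid at the same $\lambda$. The transition occurs at
$\lambda_g=(1/T_g,0)$, and $s=\beta-1/T_g$ is the distance from it. In
formulas for jumps, $T$ stands for $T_g$. We make three assumptions.

(i) The second law holds, and the liquid has the lowest free enthalpy
$G$ among the accessible states. As usual, the crystal is excluded.

(ii) The transition is sharp and continuous. That is, $\delta X=0$ for
$s\le0$, and $\delta X=sa+o(s)$ for $s\downarrow0$, with
\begin{equation}\label{a}
a=(a_H,a_V)=T^2(\Delta C_p,\ V\Delta\alpha).
\end{equation}

(iii) The glass has a linear short-time response. Let the cooling be
interrupted at $s>0$, and let $\lambda$ be shifted quickly by
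$ts\zeta$, where $\zeta$ is any fixed vector and $t$ runs from 0 to 1.
Then $\delta X$ changes by $tsK\zeta+o(s)$, uniformly in $t$, with
\begin{equation}\label{K}
K=T^2\begin{pmatrix}\Delta_0C_p&V\Delta_0\alpha\\
V\Delta_0\alpha&V\Delta_0\kappa/T\end{pmatrix}.
\end{equation}
Here $\Delta_0$ is the liquid value minus the short-time (``zero-field
cooled'') value of the glass. The shift must be too quick for structural
relaxation, since it may end on either side of the transition line.

There are then two ratios to distinguish,
\begin{equation}\label{Pi}
\Pi=\frac{\Delta C_p\,\Delta_0\kappa}{TV(\Delta\alpha)^2},\qquad
\Pi_0=\frac{\Delta_0C_p\,\Delta_0\kappa}{TV(\Delta_0\alpha)^2}.
\end{equation}
The first is the conventional one, made from a cooling curve and a
pressure step. The second is the linear one. They coincide for a frozen
glass. Aging shows up in $r_C=\Delta C_p/\Delta_0C_p$ and
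$r_\alpha=\Delta\alpha/\Delta_0\alpha$, which then differ from unity.

Our main result is the following. {\it Under {\rm(i)--(iii)} the
$3\times3$ matrix
\begin{equation}\label{M}
M=\begin{pmatrix}a_H&a^{\sf T}\\ a&K\end{pmatrix}
\end{equation}
is positive semidefinite. Conversely, take any $a\ne0$ and symmetric $K$
for which this is so, and any smooth curve $T_g(p)$. Then there is a
master equation with detailed balance, and a smooth set of isobaric
cooling experiments, which for $N\to\infty$ satisfy {\rm(i)--(iii)} with
these $a$ and $K$ and have the transition line $T_g(p)$ near $p_1$.}

To prove the first part, put $D=\beta(G-G_{\rm liquid})\ge0$. With $S$
the total entropy one has $\beta G=\lambda\cdot X-S$, while
$\dd(\beta G_{\rm liquid})=X_{\rm liquid}\cdot\dd\lambda$. The entropy
production is $\dd\Sigma=\dd S-\lambda\cdot\dd X\ge0$. Hence
$\dd D=\delta X\cdot\dd\lambda-\dd\Sigma$, and on every path that starts
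in equilibrium
\begin{equation}\label{second}
\int\delta X\cdot\dd\lambda=D+\Sigma\ge0 .
\end{equation}
This is a standard form of the second law~\cite{lag}. It holds for any
Markov dynamics that leaves the Gibbs distribution stationary at each
$\lambda$, with $ND$ the relative entropy to that distribution. We apply
it to cooling down to $s$, {\it followed by} the quick shift of (iii).
The integral equals
\begin{equation}
\tfrac12s^2\big(a_H+2a\cdot\zeta+\zeta\cdot K\zeta\big)+o(s^2).
\end{equation}
So the quadratic form of $M$ is non-negative on all vectors $(1,\zeta)$,
and by scaling and continuity on all vectors. The second part is proved
in case 3) below.

Let $\Delta_0C_p>0$ and $\Delta_0\alpha\ne0$. Divide $M$ by $K_{HH}$ and
multiply its last row and column by $K_{HH}/K_{HV}$. The Schur
complement of the central entry then has diagonal elements $r_C(1-r_C)$
and $\Pi_0-1$, and off-diagonal element $r_\alpha-r_C$. The condition on
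$M$ is thus equivalent to $\Pi_0\ge1$, $0\le r_C\le1$ and
\begin{equation}\label{ellipse}
(r_\alpha-r_C)^2\le(\Pi_0-1)\,r_C(1-r_C).
\end{equation}
This ellipse passes through the equilibrium point $(0,0)$ and through
the point $(1,1)$ of the frozen glass. It collapses to a segment when
$\Pi_0=1$.

The principal minor $a_HK_{VV}-a_V^2$ of $M$ gives
\begin{equation}\label{Pi1}
\Pi\ge1 ,
\end{equation}
for which (iii) is needed only for pressure steps. {\it The conventional
inequality thus holds for aging glasses as well.} Without complete
freezing, however, $\Pi$ says nothing about the number of order
parameters. Indeed, $\Pi=\Pi_0r_C/r_\alpha^2$, and the allowed points
$(r_C,r_\alpha)=(r/\Pi_0,r)$, $0<r\le1$, have $\Pi=1/r$. Every pair
$\Pi\ge1$, $\Pi_0\ge1$ therefore occurs. (That one relaxing order
parameter can give a ratio different from unity was noted in
refs.~\cite{SG,Garden}.)

The bound is stable against smearing of the transition. Drop (ii) and
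(iii), and suppose only that $\dd\,\delta V/\dd\lambda_2\le\bar K$
during an isothermal change of $\lambda_2$ from 0 to $-\delta V/\bar K$,
where $\bar K>0$. This leg contributes at most $-(\delta V)^2/2\bar K$
to (\ref{second}). At any point of the cooling curve one thus has
\begin{equation}\label{smear}
(\delta V)^2\le2\bar K\Big(\int\delta H\,\dd\beta-\Sigma\Big).
\end{equation}
Let the lags below the transition region follow straight lines
$a_H(s-s_H)$ and $a_V(s-s_V)$, and define the squared width $\omega^2$
by $2\int\delta H\dd\beta=a_H[(s-s_H)^2+\omega^2]$. The ratio formed
with $\bar K$ in place of $K_{VV}$ is then at least
$(s-s_V)^2/[(s-s_H)^2+\omega^2]$.

As an illustration we take the polystyrene data of Rehage and
Oels~\cite{RO}. In the analysis of ref.~\cite{N00} they yield the ratio
$1.09$ with the short-time compressibility and $0.77$ with the
compressibility of the cooling curves. Only the first number is subject
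to (\ref{Pi1}). The second contains the slope of the transition line,
which is free. For a sharp transition eq.~(\ref{smear}) also shows that
at most a fraction $1-1/\Pi$ of $\int\delta H\dd\beta$ is dissipated.
Taking the data at face value, this is about $8\%$. The remainder is
stored in the glass as excess free enthalpy.

We now turn to the models. There are $n^N$ states
$\sigma=(\sigma_1,\dots,\sigma_N)$, with $\sigma_i\in\{1,\dots,n\}$ and
$n$ fixed. The type $z$ of a state lists the fractions $z_j$ of its
labels that equal $j$. Each state is in internal equilibrium and has
$\beta G_\sigma=\sum_jz_j\phi_j(\lambda)$ per particle, with smooth
functions $\phi_j$. Its enthalpy and volume are given by $\sum_jz_jX_j$,
where $X_j=(H_j,V_j)=\nabla_\lambda\phi_j$. In the liquid the labels are
independent, with probabilities $\pi_j\propto e^{-\phi_j}$, and
$\Ic=-\sum_j\pi_j\ln\pi_j$. Averages $\av{\cdot}$, variances and
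covariances refer to the $\pi_j$ unless stated otherwise.

A state is left at rate $\exp(-N\sum_jz_jB_j)$, with smooth barriers
$B_j(\lambda)>0$. The next state is drawn from
\begin{equation}
\nu_\sigma\propto\prod_i\pi_{\sigma_i}e^{-B_{\sigma_i}},
\end{equation}
independently of the previous one. Detailed balance holds, and with it
(i). Any two states are connected by one jump, so the tree has one
level. This is a trap model of the kind introduced by Dyre~\cite{Dyre}
and Bouchaud~\cite{Bouchaud}, here with extensive barriers, a volume and
internal entropies. The picture of a demarcation level between mobile
and frozen states, and the distinction between freezing and relaxational
glass transitions, go back to work on such models~\cite{Dyre}. Rigorous
results on exponential time scales are known at fixed
temperature~\cite{BBC}.

We cool at the rate $\dd\beta/\dd t=e^{-N\tau}$, with $\tau(\lambda)$
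smooth, and use $s$ as the time variable. With $b_j=B_j-\tau$ and
$b(z,s)=\sum_jz_jb_j(s)$, the escape rate becomes
$k_\sigma=e^{-Nb(z,s)}$, and
\begin{equation}\label{master}
\frac{\dd P_\sigma}{\dd s}=-k_\sigma P_\sigma+J\nu_\sigma,\qquad
J=\sum_\sigma k_\sigma P_\sigma .
\end{equation}
The system starts in equilibrium at $s_0<0$. We assume $\av b<0$ on
$[s_0,0)$. At $s=0$ we assume $\av b=0$, $u\equiv\dd\av b/\dd s>0$ and
$\Var\,b>0$. Define
\begin{equation}\label{tilt}
z_j^*(s)=\frac{\pi_je^{-\xi b_j}}{Z(\xi)},\qquad
Z(\xi)=\sum_j\pi_je^{-\xi b_j},
\end{equation}
where $\xi=0$ for $s\le0$, while for $s>0$ it is fixed by $b(z^*,s)=0$.
By the implicit function theorem
\begin{equation}\label{xi}
\xi=\xi's+O(s^2),\qquad \xi'=u/\Var\,b ,
\end{equation}
so that $0<\xi<1$ on a small interval $(0,s_1]$.

The solution is as follows. {\it For small enough $s_1$ and
$N\to\infty$, the type of the state occupied at $s\in[s_0,s_1]$
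converges in probability. For $s\le0$ the limit is $\pi(s)$. For $s>0$
it is}

(F) {\it the frozen value $\pi(0)$, if all $\dd b_j/\dd s>0$ at $s=0$;}

(A) {\it the aging value $z^*(s)$, if all $b_j$ decrease strictly on
$[0,s_1]$.}

Case (F) arises when the barriers grow on cooling and the rate is
constant. Case (A) arises when the cooling slows down faster than the
lifetime of any given state grows. The proof has three steps, in which
$c$ and $C$ denote positive constants independent of $N$.

{\it First}, we bound the flux. Let
$W=\sum_\sigma\nu_\sigma\min(1,1/k_\sigma)$. The logarithms of
$k_\sigma$ and $\nu_\sigma/(k_\sigma W)$ are Lipschitz in $s$, with a
common constant $\Lambda$ that we take proportional to $N$. We claim
that
\begin{equation}\label{flux}
J(s)<\bar J(s)\equiv(3\Lambda+2)/W(s).
\end{equation}
Continue all parameters as constants to $s<s_0$. In that range
$J=1/\sum_\sigma(\nu_\sigma/k_\sigma)\le1/W$, so (\ref{flux}) holds.
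Suppose that it fails for the first time at $s$, so that
$J(s)=\bar J(s)$. Put $t_0=(\ln2)/\Lambda$, $k=k_\sigma(s)$ and
$y(t)=\int_{s-t}^sk_\sigma$. Then
$y(t)\ge k(1-e^{-\Lambda t})/\Lambda$. This gives $y(t_0)\ge k/2\Lambda$
and, for $t\le t_0$,
\[
e^{\Lambda t}\le1+2(1-e^{-\Lambda t})\le1+2\Lambda y(t)/k .
\]
Integrating (\ref{master}) from $s-t_0$ yields
\[
P_\sigma(s)=P_\sigma(s-t_0)e^{-y(t_0)}
+\int_0^{t_0}\frac{J\nu_\sigma}{k_\sigma}\Big|_{s-t}e^{-y(t)}\dd y(t).
\]
The fraction is at most $e^{\Lambda t}\bar J(s)\nu_\sigma(s)/k$. Since
$ke^{-k/2\Lambda}\le\Lambda$, we obtain
\begin{equation}\label{kP}
kP_\sigma(s)\le\Lambda P_\sigma(s-t_0)+\bar J\nu_\sigma(1+2\Lambda/k).
\end{equation}
Let $k_0=2\Lambda+1$ and $x_+=\max(x,0)$. One has
$k\le k_0+k(1-k_0/k)_+$ and
$(1-k_0/k)_+(1+2\Lambda/k)\le1-\min(1,1/k)$. Using (\ref{kP}) and the
normalization of $P$ we find
\[
J\le k_0+\Lambda+\bar J(1-W)=\bar J-1 .
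\]
This is a contradiction, so (\ref{flux}) is proved.

{\it Second}, we locate the last jump. Let
$q_\sigma=\prod_iz^*_{\sigma_i}$. Then
\begin{equation}\label{nuq}
\nu_\sigma=R\,q_\sigma k_\sigma^{1-\xi},\qquad R=[Z(\xi)/Z(1)]^N .
\end{equation}
Under $q$, $\ln k_\sigma$ is a sum of $N$ independent bounded terms. Its
mean vanishes for $s\ge0$, and is positive for $s<0$, where $\xi=0$.
Chebyshev's inequality therefore gives $W\ge\frac12Re^{-C\sqrt N}$.
Together with (\ref{flux}), and with a larger $C$, this implies
\begin{equation}\label{entry}
J\nu_\sigma\le e^{C\sqrt N}q_\sigma(1+k_\sigma).
\end{equation}
Fix $s$. Let $z$ be the type occupied at $s$, and $s'$ the time of the
last jump before $s$. If there was no jump we set $s'=s_0$; the state
was then drawn from $q(s_0)$. The $q$-probability of a type is at most
$e^{-N|z-z^*|^2/2}$~\cite{prob}. For $s'>s_0$ the pair $(z,s')$ thus has
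a density bounded by
\begin{equation}\label{dens}
e^{C\sqrt N-N|z-z^*(s')|^2/2}\,[1+k(s')]\,e^{-\int_{s'}^sk},
\end{equation}
where $k$ is the escape rate of type $z$. The last two factors integrate
over $s'$ to at most $s-s_0+1$, and there are at most $(N+1)^n$ types.
Hence $|z-z^*(s')|\to0$ in probability. Moreover, if $b(z,\cdot)\le-c$
on a subinterval of $[s',s]$ of fixed length, the survival factor
$e^{-\int k}$ is doubly exponentially small, while the other factors are
at most $e^{CN}$. Every limiting distribution of $(z,s')$ is therefore
carried by pairs for which $z=z^*(s')$ and
\begin{equation}\label{alt}
s'=s\qquad\text{or}\qquad b(z,\cdot)\ge0\ \text{ on }[s',s].
\end{equation}
The second possibility is excluded for $s'<0$, because there
$b(z^*(s'),s')=\av b<0$. This settles $s\le0$. In case (A) it is also
excluded for $0\le s'<s$, because $b(z^*(s'),\cdot)$ vanishes at $s'$
and then decreases. This settles (A).

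{\it Third}, we treat (F). Let $L$ be the time of the last jump in
$(0,s_1]$, with $L=0$ if there is none. It remains to show that $L\to0$,
since then $s'\to0$ and $z\to z^*(0)=\pi(0)$. For small $s_1$ all
$\dd b_j/\dd s\ge c$ on $[0,s_1]$. A sojourn that begins with rate $k$
has, a time $t$ later, a rate between $ke^{-\Lambda t}$ and $ke^{-cNt}$.
Count its duration only if it ends before $s_1$. Splitting at $t_0$, the
mean counted duration is at most
\[
\min\Big(t_0,\frac2k\Big)+\frac{ke^{-kt_0/2}}{(cN)^2}
\le\frac CN\min\Big(1,\frac Nk\Big).
\]
Now $L$ is the sum of these durations, the first one being measured from
$s=0$. Its mean thus obeys
\begin{equation}\label{EL}
\mathbb E L\le\frac CN\Big[1+\int_0^{s_1}\!\dd s\,J
\sum_\sigma\nu_\sigma\min\Big(1,\frac N{k_\sigma}\Big)\Big].
\end{equation}
By (\ref{nuq}) and $\min(1,x)\le x^{1-\xi}$, the sum is at most
$RN^{1-\xi}$. Under $q$, $\ln k_\sigma$ has mean zero and a variance of
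order $N$, uniformly on $[0,s_1]$. By the Berry-Esseen
theorem~\cite{prob} there is a constant $\ell$ such that, for large $N$,
it falls in $[\ln N-\ell,\ln N]$ with probability at least $N^{-1/2}$.
Using (\ref{nuq}) again,
\[
\nu(k_\sigma\le N)\ge e^{-\ell}N^{-1/2}\,RN^{1-\xi}.
\]
A state entered with $k\le N$ is kept until $s_1$ with probability at
least $e^{-1/c}$. As there is at most one last jump,
$\int_0^{s_1}J\,\nu(k_\sigma\le N)\,\dd s\le e^{1/c}$. The integral in
(\ref{EL}) is therefore $O(N^{1/2})$, and $\mathbb EL=O(N^{-1/2})$. This
completes the proof.

The jumps can now be read off from $\delta X=\sum_j(z_j-\pi_j)X_j$ and
$\nabla_\lambda\pi_j=-\pi_j(X_j-\av X)$. During a shift of $\lambda$ that
takes a physical time of order unity, the probability of a jump tends to
zero, since $B_j>0$. So (iii) holds, with $K=\Cov(X,X)$ at $\lambda_g$.
Expanding the limiting types to first order in $s$ gives (ii), with
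\begin{equation}\label{psi}
a=T\,\Cov(X,\psi),\qquad
\psi_j=\begin{cases}H_j/T&\text{(F)},\\ -\xi'B_j/T&\text{(A)}.\end{cases}
\end{equation}
Let the same case apply on neighboring isobars. The transition line is
then $\av b=0$, and along it
$\dd\lambda/\dd T=(-T^{-2},\,T^{-1}\dd p/\dd T)$. Taking the scalar
product of this vector with (\ref{psi}) yields the exact second
Ehrenfest relation of these models,
\begin{equation}\label{new}
\frac{\Delta C_p}{T}=V\Delta\alpha\frac{\dd p}{\dd T}
+\sum_j\psi_j\frac{\dd\pi_j}{\dd T}.
\end{equation}
For comparison, $\dd\Ic/\dd T=\sum_j\phi_j\,\dd\pi_j/\dd T$. The weight
$w=1-\partial T_e/\partial T$ in (\ref{N}) is a property of the run at
$p_1$. Adding a multiple of $p-p_1$ to $\tau$ changes the slope of the
line but not this run. Hence {\it eq.~(\ref{N}) holds for all slopes if
and only if}
\begin{equation}\label{crit}
\Cov(X,\psi)=w\,\Cov(X,\phi).
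\end{equation}
This asks for two vectors in the plane to be parallel. We consider three
cases.

1) Let all states share one transition level,
$B_j=\phi^\ddagger(\lambda)-\phi_j(\lambda)$, and let the cooling slow
down so that (A) applies. Then $z_j^*\propto e^{-(1-\xi)\phi_j}$. This is
the dominant type when states are weighted by $e^{-NG_\sigma/T_e}$, with
$T_e=T/(1-\xi)$. It follows that $w=\xi'/T$ and $\psi_j=w\phi_j+$const,
so (\ref{new}) reduces to (\ref{N}). In ref.~\cite{N97} the dependence
of $T_e$ on the schedule was an input. Here it is determined by
$b(z^*,s)=0$, and the weight is $w=u/(T\,\Var\,\phi)$.

2) At a constant cooling rate the same kind of landscape can violate
(\ref{N}). Choose the common level so that $B_j=A/\Ic+\ln\pi_j$, with a
large constant $A$. The typical barrier $\av B=A/\Ic-\Ic$ is of
Adam-Gibbs type. For constant $\tau$ the transition line is a line of
constant $\Ic$, so the last term of (\ref{N}) vanishes for every finite
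$w$. Take $n=3$, $T_g=1$ and
$\phi_j=-\ln\pi_j^g+(\lambda-\lambda_g)\cdot X_j$, with
\[
\pi^g=(\tfrac12,\tfrac14,\tfrac14),\quad
(H_j)=(0,1,2),\quad (V_j)=(1,1,2),
\]
and set $\tau$ equal to $\av B$ at $\lambda_g$. At this point
$\nabla_\lambda\Ic=-\Cov(X,\phi)=-\frac18(3,1)\ln2$. Thus $\Ic$ decreases
on cooling, (F) applies for large $A$, and $\dd p/\dd T=3$. On the other
hand, $\Delta C_p=\Var\,H=11/16$ and $V\Delta\alpha=\Cov(H,V)=5/16$.
Eq.~(\ref{N}) would require $11/16=15/16$. {\it It fails here for any
definition of $T_e$}, although the tree has one level and the
configurational entropy is extensive. The cause is that the states
differ in internal entropy, whose importance for real liquids was
emphasized by Goldstein~\cite{Goldstein}.

3) Finally we prove the second part of the main result. Let $M$ be
positive semidefinite and $a\ne0$. Take any landscape with
$\Cov(X,X)=K$ at $\lambda_g$. For instance, write
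$K=v_1v_1^{\sf T}+v_2v_2^{\sf T}$, and use $n=4$,
$X_j=X_0\pm\sqrt2\,v_{1,2}$ and $\phi_j=(\lambda-\lambda_g)\cdot X_j$,
with any $X_0$ that makes the volumes positive. Positivity of $M$ forces
$a$ to be orthogonal to the kernel of $K$, so $a=K\gamma$ for some
vector $\gamma$. Then $\gamma\cdot a=\gamma\cdot K\gamma>0$, and testing
$M$ on $(1,-\gamma)$ gives $\gamma\cdot a\le a_H$. Therefore
\[
\theta\equiv\gamma\cdot a/a_H\in(0,1].
\]
Put $h_j=\gamma\cdot X_j(\lambda_g)$ and $m(\lambda)=\av h$. On the
isobar $p$, let $s=\beta-1/T_g(p)$, and let $m_g(p)$ be the value of $m$
at $s=0$. We choose
\begin{equation}\label{design}
b_j=(1-\theta)m+\theta m_g-s^2-h_j ,
\end{equation}
and $B_j=b_j+\tau$, with any smooth $\tau$ large enough to make
$B_j>0$. At $\lambda_g$ one has
$\partial m/\partial s=-\Cov(h,H)=-a_H<0$ and
$\Var\,b=\gamma\cdot a>0$. These signs persist in a neighborhood, in
which we start the cooling. On every nearby isobar
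$\av b=\theta(m_g-m)-s^2$ then crosses zero at $s=0$ with positive
slope, and all $b_j$ decrease strictly for $s>0$. So (A) applies and the
transition line is the prescribed one. At $p_1$ we have
$u=\theta a_H=\Var\,b$, which means $\xi'=1$. By (\ref{psi}) the jump
vector is $\Cov(X,h)=K\gamma=a$, as required.

In conclusion, positivity of the matrix (\ref{M}) is the complete
general constraint on the jumps at a sharp, continuous glass transition.
It confines the jumps measured on cooling to the ellipse
(\ref{ellipse}), keeps the conventional Prigogine-Defay ratio at or
above unity, and leaves the slope of the transition line free. The
constraint applies to any number of levels in phase space.

A relation that involves the slope needs information about the dynamics.
For the trap models it is eq.~(\ref{new}), which reduces to the
configurational entropy formula of ref.~\cite{N97} precisely under
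condition (\ref{crit}). We have not solved the activated dynamics of the
$p$-spin model itself, nor considered glass transitions with a latent
heat.

\end{document}
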